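\documentclass[11pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\epsilon}
\newcommand{\ld}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\iopt}{\mathit{opt}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\Top}{\mathsf{top}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\by}{\bar y}
\newcommand{\tO}{\tilde o}

\title{Ordered $k$-Median Below the Factor $3$:\\ Approximation Guarantees that Adapt to the Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordered $k$-median problem asks for $k$ centers minimizing a weighted sum of the sorted
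assignment costs, with weights $w_1\ge\dots\ge w_n\ge0$. We give a deterministic
polynomial-time algorithm whose cost is at most
$(1+\e)\sum_i(w_i+w_{\lceil i/2\rceil})\,o_i$, where $o_1\ge\dots\ge o_n$ are the assignment
costs of an optimal solution. The resulting ratio moves from $2+\e$ to $3+\e$ as the weights
move from $k$-median to $k$-center; for $w_i=i^{-a}$ it is at most $1+2^a+\e$. When centers
may be opened at clients, we also break the factor $3$ whenever the positive weights are
within a constant factor of each other. In particular, we obtain a $2.973$-approximation for
minimizing the sum of the $\ell$ largest assignment costs, for every $\ell$.
\end{abstract}

\section{Introduction}
An instance of {\em ordered $k$-median} consists of a set $\D$ of $n$ clients, a set $\F$ of
facilities, a rational metric $\{c_{ij}\}$ on $\D\cup\F$, an integer $k\ge1$, and weights
$w_1\ge\dots\ge w_n\ge0$ with $w_1>0$. Chakrabarty and Swamy~\cite{CS18} study the case
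$\F=\D$; we allow any $\F$ unless we say otherwise. For $S\subseteq\F$, let
$c(j,S)=\min_{i\in S}c_{ij}$. For a vector $v\ge0$, let $\Top_m(v)$ be the sum of its $m$
largest entries (of all its entries, if there are fewer than $m$). Put $w_{n+1}=0$ and
$\omega_m=w_m-w_{m+1}\ge0$. We seek a set $S$ of at most $k$ centers that minimizes
$$
\cost(S):=\sum_{m=1}^n\omega_m\Top_m\bigl(\{c(j,S)\}_{j\in\D}\bigr),
$$
which charges $w_i$ per unit of the $i$-th largest assignment cost. Throughout,
$o_1\ge\dots\ge o_n$ are the assignment costs of an optimal solution, and
$\iopt=\sum_iw_io_i$.

Equal weights give $k$-median, and $w=(1,0,\ldots,0)$ gives $k$-center. The case of $\ell$
ones followed by zeros is the {\em $\ell$-centrum} problem~\cite{Tamir01}. For $\ell=1$, it is
NP-hard to beat the factor $2$ when $\F=\D$, and the factor $3$ for general $\F$
(see~\cite{HS86}).

Aouad and Segev~\cite{AS19} gave a logarithmic approximation for ordered $k$-median. The first
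constant factors were $38+\e$, by Byrka, Sornat and Spoerhase~\cite{BSS18}, and $18+\e$, by
Chakrabarty and Swamy~\cite{CS18}, who also obtained $8.5+\e$ for $\ell$-centrum. The latter
authors then reached $5+\e$~\cite{CS19}, the best published polynomial-time ratio that we know
of for either problem. Dai, Li and Peng~\cite{DLP25} obtained tight ratios for $\ell$-centrum
with general $\F$, in time exponential in $k$. For $k$-median itself, a recent
preprint~\cite{OAI26} attains $1+2/e+\e$, which is optimal for general $\F$.

Our main result (Theorem~\ref{genthm}) is a polynomial-time algorithm that returns $S$ with
\begin{equation}\label{main}
\cost(S)\le(1+\e)\sum_{i=1}^n\bigl(w_i+w_{\lceil i/2\rceil}\bigr)o_i\le(1+\e)\,\al(w)\cdot\iopt,
\quad\text{where }
\al(w):=1+\max_{m\le n}\frac{\sum_{i\le m}w_{\lceil i/2\rceil}}{\sum_{i\le m}w_i}.
\end{equation}
We always have $2\le\al(w)\le3$, so the ratio is never worse than $3+\e$. It is below $3$
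whenever doubling a prefix of $w$ increases its total weight by a constant factor. For example,
$\al(w)\le1+2^a$ for $w_i=i^{-a}$, and $\al(w)=1+\min\{2,n/\ell\}$ for $\ell$-centrum.
Even when $\al(w)=3$, the first bound in \eqref{main} is close to $3\,\iopt$ only if the sequence
$o_i$ is nearly flat. In Section~\ref{unit}, we exploit this in the model $\F=\D$ of~\cite{CS18}
to get a ratio below $3$ for every $\ell$-centrum instance, and for all weights whose positive
entries have bounded spread. We prove \eqref{main} in Section~\ref{gen}.

We fall short of two natural targets. First, for $\F=\D$ we do not obtain a single constant
below $3$ that is valid for all weight vectors. Second, $\al(w)$ is not optimal for every $w$.
The lower bound for $k$-median suggests that for general $\F$ one should be able to replace
$2w_{\lceil i/2\rceil}/2$ in \eqref{main} by $2w_{\lceil i/e\rceil}/e$. We confirm the
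corresponding ratio only for $\{0,1\}$-weights (Theorem~\ref{unittight}).

\subsection{Relationship with the work of Byrka et al.~\cite{BGH26a,BGH26b}}
The rounding step and the form of the potential in Section~\ref{pseudo} come from Byrka, Guo,
Hu, Li, Wan and Wang~\cite{BGH26a}, who obtain the factor $(1+3^p)/2+\e$ for $p$-th powers of
distances. Controlling the number of centers by an exponential potential, with biased rates
and split moves, is an idea from~\cite{BGH26b}.

Both papers first round the LP solution to a constant grid, and both remove extra centers
following Li and Svensson~\cite{LS16}. These two steps use the fact that scaling a distance by
a constant scales its cost by a constant. This fails for the proxy costs of ordered $k$-median,
which can be zero up to a threshold and positive beyond it. We replace the first step by
running the rounding for a bounded time and finishing with the Jain--Vazirani
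algorithm~\cite{JV01}. We replace the second by a new reduction (Section~\ref{exact}) that
works for any convex cost. Other borrowed ideas are credited where they are used.

\section{The setting with \boldmath$\{0,1\}$-weights}\label{unit}
We begin with two results for $\ell$-centrum, both of which use Theorem~\ref{genthm} as a black
box. The first extends at no extra effort to weights that are only roughly $\{0,1\}$.

\begin{theorem}\label{unitapx}
Let $\F=\D$ and fix $\kappa\ge1$. Suppose that $w_\ell$ is the last positive weight and that
$w_1\le\kappa w_\ell$. A randomized polynomial-time algorithm opens at most $k$ centers at
expected cost at most $\bigl(3-\frac1{37\kappa}\bigr)\iopt$. In particular, $\ell$-centrum has a
$2.973$-approximation for every $\ell$.
\end{theorem}

\begin{theorem}\label{unittight}
Fix $a\in(0,1]$ and $\e>0$, and let $\ell=\lceil an\rceil$. For general $\F$, the
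$\ell$-centrum problem has a polynomial-time
$\bigl(\min\{3,1+\frac2{ea}\}+\e\bigr)$-approximation, and a ratio of
$\min\{3,1+\frac2{ea}\}-\e$ is NP-hard.
\end{theorem}

Theorem~\ref{unittight} is the polynomial-time counterpart of a result in~\cite{DLP25}. It
relies on~\cite{OAI26}, which nothing else in this paper does, and is proved in
Appendix~\ref{app-tight}.

\subsection{Proof of Theorem~\ref{unitapx}}
Let $W=\sum_iw_i$, and for $\rho\ge0$ let $\Sigma(\rho)=\sum_{i:o_i>\rho}o_i$. The next lemma is
the reduction to $k$-median from~\cite{CS18}, with its threshold left free.

\begin{lemma}\label{net}
Given $\rho\ge0$, we can find at most $k$ centers of expected cost at most
$2\rho W+6.5\,w_1\Sigma(\rho)$.
\end{lemma}

\begin{proof}
Solve the standard $k$-median LP after changing every cost $c_{ij}\le\rho$ to $0$. Its value is
at most $\Sigma(\rho)$. Scan the clients in increasing order of LP cost. Attach each to an
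earlier representative within distance $2\rho$ if there is one, and otherwise make it a
representative. Move every fractional facility to its nearest representative.

If a representative $j$ uses a facility $i$ that moves to $j'\neq j$, then
$2\rho<c_{jj'}\le2c_{ij}$, so the LP paid the full $c_{ij}$. Hence the $k$-median instance with
all clients moved to their representatives has LP value at most $2\Sigma(\rho)$. The algorithm
of Charikar and Li~\cite{CL12} finds $k$ centers whose expected $k$-median cost is at most
$3.25$ times the LP value. Moving the clients back adds at most $2\rho$ to each assignment cost.
\end{proof}

We run Lemma~\ref{net} for every $\rho$ that is a distance (including $0$), run
Theorem~\ref{genthm} with $\e=1/(5000\kappa)$, and return the best solution.

\medskip\noindent{\it Analysis.}
Let $\gamma=3-1/37$. If $2\rho W+6.5w_1\Sigma(\rho)\le\gamma\,\iopt$ for some real $\rho\ge0$,
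then this also holds for the largest distance not exceeding $\rho$, and we are done. So assume
that it holds for no $\rho$. Let $t=o_\ell$ and $E=\sum_i(o_i-t)^+$. We claim that
$w_1E\ge0.02769\,\iopt$. If $t=0$, then $w_1E\ge\iopt$. Otherwise let $u=tW/\iopt\in(0,1]$.
Since $E=t\int_t^\infty\Sigma(\rho)\rho^{-2}d\rho$, we get
$$
6.5\,w_1E\ \ge\ t\int_t^{\gamma\,\iopt/(2W)}\frac{\gamma\,\iopt-2\rho W}{\rho^2}\,d\rho
\ =\ \Bigl(\gamma-2u-2u\ln\frac{\gamma}{2u}\Bigr)\iopt .
$$
The bracket decreases on $(0,1]$ and exceeds $0.18$ at $u=1$, which proves the claim.

We have $\Top_{2m}(o)\le2\Top_m(o)$ for every $m$, and
$\Top_{2\ell}(o)\le\Top_\ell(o)+\ell t=2\Top_\ell(o)-E$. As $\omega_\ell=w_\ell\ge w_1/\kappa$,
$$
\sum_i(w_i+w_{\lceil i/2\rceil})o_i=\sum_m\omega_m\bigl(\Top_m(o)+\Top_{2m}(o)\bigr)
\le3\,\iopt-w_\ell E\le\Bigl(3-\frac{0.02769}{\kappa}\Bigr)\iopt .
$$
So Theorem~\ref{genthm} gives the ratio $3-0.02709/\kappa<3-1/(37\kappa)$. \qed

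\section{The general weighted case}\label{gen}

\begin{theorem}\label{genthm}
For every fixed $\e>0$, a deterministic polynomial-time algorithm opens at most $k$ centers at
cost at most $(1+\e)\sum_i(w_i+w_{\lceil i/2\rceil})o_i\le(1+\e)\al(w)\,\iopt$.
\end{theorem}

We derive this from a statement about convex costs. A {\em proxy cost} is a convex,
non-decreasing, piecewise-linear function $h$ on $[0,\infty)$ with $h(0)=0$ that is not
identically zero. Given $h$, define
$$
f(r)=h(3r),\qquad g(r)=\tfrac12\bigl(h(r)+f(r)\bigr),\qquad\text{so that }h\le g\le f\le2g .
$$

\begin{theorem}\label{proxythm}
Fix $\e>0$. Given a proxy cost $h$ and $B>0$ such that $\sum_jg(c(j,O))\le B$ for some set $O$
of at most $k$ centers, we can find in polynomial time a set $S$ of at most $k$ centers with
$\sum_jh(c(j,S))\le(1+O(\e))B$.
\end{theorem}

Section~\ref{enum} chooses $h$. Section~\ref{pseudo} achieves the bound of
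Theorem~\ref{proxythm} with a constant number of extra centers, and Section~\ref{exact} removes
them. We assume throughout that $\e$ is a small rational.

\subsection{Proxy costs and enumeration}\label{enum}
We use an enumeration in the style of~\cite{AS19} and the threshold proxies of~\cite{CS19}. If
$o_1=0$ the instance is trivial, so assume $o_1>0$.

\begin{claim}\label{guess}
In polynomial time we can list vectors such that one of them, $\tO$, satisfies $\tO_i\ge o_i$
for all $i$, and $\Top_m(\tO)\le(1+4\e)\Top_m(o)$ for all $m$.
\end{claim}

\begin{proof}
Guess $o_1$. Let $p_1=1$ and $p_{a+1}=\lceil(1+\e)p_a\rceil$. For $p_a\le i<p_{a+1}$, let
$\tO_i$ be the least number of the form $\frac{\e o_1}n(1+\e)^s$, with integer $s\ge0$, that is
at least $o_{p_a}$. This is a monotone map between two sets of size $O(\frac1\e\log\frac n\e)$,
so there are $(n/\e)^{O(1/\e)}$ possibilities. Since $p_a\ge\lceil i/(1+\e)\rceil$, we have
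$$
\Top_m(\tO)\le\e o_1+(1+\e)\int_0^mo_{\lceil z/(1+\e)\rceil}\,dz\le\e o_1+(1+\e)^2\Top_m(o).\qedhere
$$
\end{proof}

Let $v$ be the vector with the $2n$ entries $\tO_1,\ldots,\tO_n,3\tO_1,\ldots,3\tO_n$, and let
$\tau_m$ be its $2m$-th largest entry. Define
\begin{equation}\label{proxy}
h(r)=\sum_m\omega_m(r-\tau_m)^+,\qquad A=\sum_m\omega_m\,m\,\tau_m .
\end{equation}

\begin{lemma}\label{surr}
(i) Every $S$ satisfies $\cost(S)\le A+\sum_jh(c(j,S))$.

(ii) $A+\sum_ig(\tO_i)\le\sum_m\omega_m\bigl(\Top_m(\tO)+\Top_{2m}(\tO)\bigr)$.
\end{lemma}

\begin{proof}
Part (i) follows from $\Top_m(d)\le m\tau+\sum_j(d_j-\tau)^+$, which holds for all $\tau\ge0$.
In (ii), the coefficient of $\omega_m$ on the left is
$m\tau_m+\frac12\sum_l(v_l-\tau_m)^+=\frac12\Top_{2m}(v)$. Suppose that $a$ of the top $2m$
entries of $v$ come from $3\tO$. By concavity of $m\mapsto\Top_m(\tO)$,
$$
\Top_{2m}(v)=2\Top_a(\tO)+\bigl(\Top_a(\tO)+\Top_{2m-a}(\tO)\bigr)\le2\Top_{2m}(\tO)+2\Top_m(\tO).\qedhere
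$$
\end{proof}

\subsection{Solving the proxy problem with $k+O(1)$ centers}\label{pseudo}
Write $h_{ij},g_{ij},f_{ij}$ for $h(c_{ij}),g(c_{ij}),f(c_{ij})$. A {\em partial solution}
$(G,y,x)$ consists of a set $G\subseteq\F$ of open centers, a vector $y\in[0,1]^\F$, and
assignments $0\le x_{ij}\le y_i$ with $s_j:=\sum_ix_{ij}\le1$. The {\em backup cost} of $j$ is
$b_j=h(c(j,G))$, where $c(j,\emptyset)$ is taken to be the diameter. Define
$$
\size=|G|+y(\F),\qquad \Phi_j=\sum_ix_{ij}g_{ij}+(1-s_j)b_j,\qquad\Phi=\sum_j\Phi_j,
\qquad\Psi=\sum_{i,j}x_{ij}f_{ij}.
$$
Resetting $x_{ij}$ to $0$ whenever $g_{ij}\ge b_j$ increases neither $\Phi$ nor $\Psi$. We always
do this, so $x_{ij}>0$ implies $g_{ij}<b_j$.

Let $\by=y+\mathbf 1_G$. A {\em closing rule} gives, for each $i$ with $y_i>0$, a probability
distribution $(p_{iq})_{q\in\F}$ such that
\begin{equation}\label{rule}
p_{iq}\le\by_q\quad\text{for all }q,\qquad
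\sum_{q:c_{iq}\le R}p_{iq}\ge\min\Bigl\{1,\sum_{q:c_{iq}\le R}y_q\Bigr\}\quad\text{for all }R .
\end{equation}
For $\by_q>0$ and $\phi\in(0,1]$, the {\em move} $(q,\phi)$ adds $q$ to $G$ and multiplies each
$y_i$ and $x_{ij}$ by $1-\phi p_{iq}/\by_q$. The new backup cost is
$b_j^q=\min\{b_j,h_{qj}\}$. After the resetting, $\Phi_j$ has changed by exactly
$\phi\cdot\loss_j(q)-\gain_j(q)$, where
$$
\loss_j(q)=\sum_ix_{ij}\frac{p_{iq}}{\by_q}(b_j^q-g_{ij})^+,\qquad
\gain_j(q)=\sum_ix_{ij}(g_{ij}-b^q_j)^++(1-s_j)(b_j-b_j^q).
$$

\begin{claim}\label{pair}
For all $r,r'\ge0$,
$$
\bigl(h(2r+r')-g(r)\bigr)^++\bigl(h(2r'+r)-g(r')\bigr)^+\le\bigl(g(r)-h(r')\bigr)^++\bigl(g(r')-h(r)\bigr)^+ .
$$
\end{claim}

\begin{proof}
Say $r\le r'$, so that $h(2r+r')\ge g(r)$. Suppose that the second term on the left is positive.
By convexity, the left side is then at most $f(r)+f(r')-g(r)-g(r')$, and this equals
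$(g(r)-h(r'))+(g(r')-h(r))$. Otherwise, we use
$h(2r+r')\le\frac23f(r)+\frac13f(r')\le\frac12(f(r)+f(r'))$ to bound the left side by
$\frac12(f(r')-h(r))\le g(r')-h(r)$.
\end{proof}

\begin{lemma}\label{drift}
For every closing rule and every client $j$,
$\ \sum_q\by_q\loss_j(q)\le\min\bigl\{\Phi_j,\ \sum_q\by_q\gain_j(q)\bigr\}$.
\end{lemma}

\begin{proof}
Let
$$
Y=\sum_{i,q}x_{ij}x_{qj}(g_{ij}-h_{qj})^++(1-s_j)\sum_qx_{qj}(b_j-h_{qj}).
$$
If $x_{qj}>0$ then $b_j^q=h_{qj}$, so $Y=\sum_qx_{qj}\gain_j(q)\le\sum_q\by_q\gain_j(q)$. Also
$Y\le s_j\Phi_j\le\Phi_j$. It remains to show that $\sum_q\by_q\loss_j(q)\le Y$.

Fix $i$ with $x_{ij}>0$. We have
$(b_j^q-g_{ij})^+\le(\min\{b_j,h(c_{ij}+c_{iq})\}-g_{ij})^+$, and the right side is
non-decreasing in $c_{iq}$. By \eqref{rule}, the distribution of $c_{iq}$ under $p_{i\cdot}$ is
stochastically dominated by the one with mass $x_{qj}$ at $c_{iq}$ for each $q$, and mass $1-s_j$
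at infinity. Using $c_{iq}\le c_{ij}+c_{qj}$, we obtain
$$
\sum_qp_{iq}(b_j^q-g_{ij})^+\le\sum_qx_{qj}\bigl(h(2c_{ij}+c_{qj})-g_{ij}\bigr)^++(1-s_j)(b_j-g_{ij}).
$$
Multiply by $x_{ij}$ and sum over $i$. By Claim~\ref{pair}, the double sum is at most the first
term of $Y$. Since $g\ge h$, the rest is at most the second term.
\end{proof}

We will make moves only until $\Psi$ is negligible, and then finish with the following lemma.
It pays $f$ on the remaining assignments but loses nothing on the backup costs. Its proof is
in Appendix~\ref{app-jv}.

\begin{lemma}\label{jv}
Given a partial solution with $G\ne\emptyset$, and $\zeta>0$, we can find a set $S$ with
$|S|\le\size+2$ and $\sum_jh(c(j,S))\le\Psi+\sum_j(1-s_j)b_j+\zeta$, in time polynomial in the
input size and $\log(1/\zeta)$.
\end{lemma}

\begin{theorem}\label{pseudothm}
There is an integer $\sigma\ge1$, depending only on $\e$, with the following property. Given $G$,
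$k'$ and $B'>0$ such that some partial solution $(G,y,x)$ has $\size\le k'$ and $\Phi\le B'$, we
can find in polynomial time a set $S$ with $|S|\le k'+\sigma$ and
$\sum_jh(c(j,S))\le(1+O(\e))B'$.
\end{theorem}

Let $T=\lceil\ln(1/\e)\rceil$, $\eta=\e/T$, $\theta=\eta^2/64$, $\Lambda=8|\F|$, and
$N=T\Lambda$. For $t=0,\ldots,N$, define
$$
V_t(G)=\min_{y,x}\ \Bigl[\bigl(1+\tfrac\eta\Lambda\bigr)^{N-t}\Bigl(\Phi+\bigl(1-\tfrac1\Lambda\bigr)^{N-t}\Psi\Bigr)
+\e B'e^{\theta(\size-k'-1)}\Bigr],
$$
where the minimum is over partial solutions $(G,y,x)$. This is a convex program with linear
constraints, which we solve to additive accuracy $\e B'/N$.

\begin{enumerate}[label=P\arabic*.,topsep=0.5ex,itemsep=0ex]
\item {\bf Greedy phase.} Add an arbitrary facility to $G$. For $t=1,\ldots,N$, replace $G$ by
the set that minimizes $V_t$ among $G$ and the sets $G\cup\{q\}$, $q\in\F$.
\item {\bf Finishing.} Apply Lemma~\ref{jv}, with $\zeta=\e B'$, to the partial solution that
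attains $V_N(G)$.
\end{enumerate}

\begin{lemma}\label{step}
If $G\neq\emptyset$ and $t<N$, then $V_{t+1}(G')\le V_t(G)$ for $G'=G$ or for some
$G'=G\cup\{q\}$.
\end{lemma}

\begin{proof}
Let $(y,x)$ attain $V_t(G)$. Let $p_{i\cdot}$ be the unit of $\by$-mass nearest to $i$; this is a
closing rule. For $\by_q>0$, put $\mu_q=\bigl(\mathbf 1_G(q)+\sum_iy_ip_{iq}\bigr)/\by_q$. Then
$\sum_q\by_q\mu_q=\sum_q\by_q$, and the move $(q,\phi)$ changes $\size$ by at most $1-\phi\mu_q$.

If $\mu_q\le1$, set $\phi_q=a_q=1$. Otherwise set $\phi_q=\min\{1,8/(\eta\mu_q)\}$ and
$a_q=(1+\eta)/\phi_q$. Make the move $(q,\phi_q)$ with probability $\by_qa_q/\Lambda$, and do
nothing with the remaining probability. This is well defined, since
$\sum_q\by_qa_q\le2\sum_q\by_q(1+\mu_q)\le8|\F|$. Primes denote values after this random step.

Note that $a_q\ge1$ and $1\le a_q\phi_q\le1+\eta$. So Lemma~\ref{drift} gives
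$\mathbf E\,\Phi'\le(1+\eta/\Lambda)\Phi$. Each $x_{ij}$ shrinks in expectation by at least the
fraction $\sum_qa_q\phi_qp_{iq}/\Lambda\ge1/\Lambda$, so $\mathbf E\,\Psi'\le(1-1/\Lambda)\Psi$.
Next, we claim that
\begin{equation}\label{tilt}
a_q\bigl(e^{\theta(1-\phi_q\mu_q)}-1\bigr)\le\theta(1+\theta)(1-\mu_q).
\end{equation}
For $\mu_q\le1$, this follows from $e^z\le1+z+z^2$ on $[0,1]$. For $\mu_q>1$, let
$z=\phi_q\mu_q-1\in(0,8/\eta]$. Then $1-e^{-\theta z}\ge(1-\eta/8)\theta z$, and
$a_qz=(1+\eta)(\mu_q-1/\phi_q)\ge(1+\eta)(1-\eta/8)(\mu_q-1)$. Since
$(1+\eta)(1-\eta/8)^2\ge1+\theta$, we get \eqref{tilt}.

Summing \eqref{tilt} with coefficients $\by_q$ gives
$\mathbf E\,e^{\theta\,\size'}\le e^{\theta\,\size}$. Together, the three bounds show that the
expected objective value at time $t+1$ is at most $V_t(G)$. Some outcome is at least as good as
the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pseudothm}]
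Since $\Psi\le2\Phi$, we start with $V_0\le e^{\eta T}(1+2e^{-T})B'+\e B'=(1+O(\e))B'$. By
Lemma~\ref{step}, we end with $V_N\le(1+O(\e))B'$. So the final partial solution has
$\Phi+\Psi\le(1+O(\e))B'$ and $\size\le k'+O(\theta^{-1}\log\frac1\e)$. Now apply Lemma~\ref{jv}.
\end{proof}

\subsection{Removing the extra centers}\label{exact}
We now prove Theorem~\ref{proxythm}. Either $O$ can spare $\sigma$ centers cheaply, or its
centers lie in separated groups that we can find. In the second case the moves can be made
without changing $\size$.

Let $d_j=c(j,O)$, so that $\sum_jf(d_j)\le2B$. Assign each client to a nearest center of $O$,
and let $D_u$ be the cluster of $u\in O$. We may assume that no cluster is empty. Put
$\ld=\e B/\sigma$. Call $u$ {\em light} if $\sum_{j\in D_u}f(d_j)\le\ld$; at most $2B/\ld$ centers
are not light. Define
$$
\rho_u=\min\bigl\{r:\ |\{j\in D_u:d_j\le r\}|\cdot f(r)\ge\ld\bigr\},\qquad
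K_u=\{i\in\F:c_{iu}\le2\rho_u\}.
$$
Let $\mathcal R$ consist of all distances and the solutions $r$ of $mf(r)=\ld$ for
$m=1,\ldots,n$. Every $\rho_u$ lies in $\mathcal R$.

\begin{claim}\label{kill}
If $u$ is light and $i\in K_u$, then $\sum_{j\in D_u}h_{ij}\le2\ld$.
\end{claim}

\begin{proof}
For $j\in D_u$ we have $h_{ij}\le h(d_j+2\rho_u)\le f(\max\{d_j,\rho_u\})$. The clients with
$d_j<\rho_u$ contribute at most $\ld$, by the minimality of $\rho_u$ and the continuity of $f$.
The others contribute at most $\ld$ because $u$ is light.
\end{proof}

Take a maximal collection of disjoint pairs $\{u,u'\}$ of light centers with
$K_u\cap K_{u'}\neq\emptyset$. The algorithm runs both of the following cases with all possible
guesses, and keeps the best output that has at most $k$ centers.

\paragraph{Case 1: there are at least $\sigma$ pairs.}
Choose $\sigma$ pairs, and let $G$ contain a facility of $K_u\cap K_{u'}$ for each of them. Let $y$
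be the indicator vector of the other centers of $O$, and let $x$ assign their clusters to them.
This partial solution has $\size\le k-\sigma$, and by Claim~\ref{kill} it has
$\Phi\le B+4\sigma\ld=(1+4\e)B$. We guess $G$ and apply Theorem~\ref{pseudothm}.

\paragraph{Case 2: there are fewer than $\sigma$ pairs.}
Let $U_0$ be the set of light centers that are in no pair. The sets $K_u$, $u\in U_0$, are
pairwise disjoint, and $|O\setminus U_0|\le2\sigma+2B/\ld$.

We next define, for the analysis, a set $H$ of facilities that marks the places that $O$ serves
poorly. Start with $H=\emptyset$ and scan $r\in\mathcal R$ in increasing order. For a facility
$q$, let $Q(q,r)$ be the set of clients $j$ that have $c_{qj}\le r<d_j$ and no facility of $H$
within distance $r$. While some $q$ has $|Q(q,r)|f(r)\ge\ld/2$, add $q$ to $H$. The sets $Q(q,r)$
that cause additions are disjoint, and each has $\sum f(d_j)\ge\ld/2$. Hence $|H|\le4B/\ld$.
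For the final $H$,
\begin{equation}\label{nohole}
|Q(q,r)|\cdot f(r)<\ld/2\qquad\text{for all }q\in\F,\ r\in\mathcal R .
\end{equation}

Let $U$ consist of those $u\in U_0$ for which $K_u$ is disjoint from $(O\setminus U_0)\cup H$,
and let $G=O\setminus U$. Because the sets $K_u$, $u\in U_0$, are disjoint, we have
$|G|+|H|=O(\sigma/\e)$. For the same reason,
\begin{equation}\label{clean}
K_u\cap(G\cup H)=\emptyset\qquad\text{for all }u\in U .
\end{equation}
We guess $G$ and $H$ and proceed as follows.

\begin{enumerate}[label=G\arabic*.,topsep=0.5ex,itemsep=0ex]
\item {\bf Forming groups.} Scan $r\in\mathcal R$ in increasing order. Call a client {\em free}
if no facility of $G\cup H$ or of an existing group is within distance $r$ of it. While there is
a facility $q$ such that the set $P$ of free clients within distance $r$ of $q$ has
$|P|f(r)\ge\ld$, create a group $\Gamma$ with radius $r_\Gamma=r$. It consists of all facilities
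that are within distance $r$ of more than half of $P$. (As $q\in\Gamma$, the clients of $P$ are
never free again, so at most $n$ groups are created.)
\item {\bf Pruning.} Simultaneously delete from each group $\Gamma$ every facility that is within
distance $2r_\Gamma$ of another group.
\item {\bf Rounding.} By linear programming, minimize $\Phi$ over the partial solutions $(G,y,x)$
in which $y$ is supported on the groups and $y(\Gamma)=1$ for every group. While $y\ne0$, let
$p_{iq}=y_q$ if $i$ and $q$ are in the same group and $p_{iq}=0$ otherwise, and make a move
$(q,1)$ with $y_q>0$ that does not increase $\Phi$. Return the final set $G$.
\end{enumerate}

\begin{lemma}\label{groups}
Step G1 creates exactly one group $\Gamma$ for each $u\in U$, and no other groups. This group
satisfies $u\in\Gamma\subseteq K_u$ and $r_\Gamma\le\rho_u$, and its diameter is at most
$2r_\Gamma$.
\end{lemma}

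\begin{proof}
Any two facilities of a group are within distance $r_\Gamma$ of a common client, which bounds the
diameter. We show by induction that the groups created so far are as stated, and that whenever
the scan is at radius $r$, every $u\in U$ without a group has $\rho_u\ge r$.

Consider a new group, created from $q$ and $P$. The clients of $P$ with $d_j>r$ lie in $Q(q,r)$.
By \eqref{nohole}, they form less than half of $P$. Every other $j\in P$ is within distance $r$ of
its center $u\in O$. Since $j$ is free, $u$ is in $U$ and has no group yet. Hence
$c_{qu}\le2r\le2\rho_u$, that is, $q\in K_u$. By disjointness, all these clients have the same
center $u$. So $u\in\Gamma$, and the diameter bound gives $\Gamma\subseteq K_u$.

Now suppose that the scan leaves $r=\rho_u$ while $u\in U$ has no group. Let $j\in D_u$ have
$d_j\le r$. Every facility within distance $r$ of $j$ lies in $K_u$, and $K_u$ meets neither
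$G\cup H$, by \eqref{clean}, nor any group. So all such $j$ are free. By the definition of
$\rho_u$, the facility $q=u$ then creates another group, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{proxythm}]
There are polynomially many guesses, and Case 1 was settled above. In Case 2, each $u\in U$
survives step G2: all facilities within distance $2r_\Gamma$ of $u$ lie in $K_u$, which meets no
other group. So $y=\mathbf 1_U$ is feasible in step G3, and initially
$\Phi\le\sum_jg(d_j)\le B$.

The distributions $p$ in step G3 form a closing rule. Indeed, let $i\in\Gamma$. The ball of radius
$R$ around $i$ meets no other group if $R<2r_\Gamma$, and contains $\Gamma$ if $R\ge2r_\Gamma$.
For $q\in G$, both $\loss_j(q)$ and $\gain_j(q)$ vanish. So by Lemma~\ref{drift}, some move $(q,1)$
with $y_q>0$ does not increase $\Phi$. This move opens $q$, sets $y$ to zero on the group of $q$,
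and leaves the other groups unchanged. After $|U|$ moves we have at most $|O|\le k$ centers, and
$\sum_jh(c(j,G))=\Phi\le B$.
\end{proof}

\paragraph{Proof of Theorem~\ref{genthm}.}
For each guess of $o_1$ and $\tO$ from Claim~\ref{guess}, run Theorem~\ref{proxythm} with the
proxy cost \eqref{proxy} and $B=\sum_ig(\tO_i)+\e w_1o_1$. Return the best solution. For the
correct guess, an optimal solution can serve as $O$, because $\tO\ge o$. By Lemma~\ref{surr} and
Claim~\ref{guess},
$$
\cost(S)\le A+(1+O(\e))B\le(1+O(\e))\sum_m\omega_m\bigl(\Top_m(o)+\Top_{2m}(o)\bigr).
$$
The last sum equals $\sum_i(w_i+w_{\lceil i/2\rceil})o_i$, since $i\le2m$ exactly when
$m\ge\lceil i/2\rceil$. It is at most $\al(w)\,\iopt$, because $o$ is a nonnegative combination
of the indicator vectors of prefixes of $\{1,\ldots,n\}$. Rescaling $\e$ completes the proof. \qed

\appendix
\section{Proof of Theorem~\ref{unittight}}\label{app-tight}
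Theorem~\ref{genthm} gives the ratio $3+\e$. For the other bound we use the main theorem
of~\cite{OAI26}: metric $k$-median with specified candidate facilities has a deterministic
polynomial-time $\beta$-approximation for every fixed $\beta>1+2/e$.

Guess $t=o_\ell$, and note that $\ell t\le\iopt$. Treat clients and facilities as distinct points,
and raise every distance between distinct points that is below $t$ to $t$. The result is a metric.
In it, the $k$-median cost of $S$ is
$$
\sum_j\max\{c(j,S),t\}=nt+\sum_j(c(j,S)-t)^+\ \ge\ \cost(S)+(n-\ell)t,
$$
with equality for the optimal $\ell$-centrum solution. So a $\beta$-approximate $k$-median
solution has $\cost(S)\le\iopt+(\beta-1)(\iopt+(n-\ell)t)\le\bigl(1+(\beta-1)\frac n\ell\bigr)\iopt$.

For the lower bound we use the standard reduction from coverage. For every $\delta>0$, it is
NP-hard to distinguish whether $k$ sets of a given system cover all $n$ elements, or any $k$ sets
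miss at least $(1/e-\delta)n$ of them~\cite{Feige98}. Make the sets facilities and the elements
clients. Use distance $1$ for an incidence, $3$ for a non-incidence, and $2$ within each side. The
optimum is $\ell$ in the first case, and at least $\ell+2\min\{\ell,(1/e-\delta)n\}$ in the
second. \qed

\section{Proof of Lemma~\ref{jv}}\label{app-jv}
Let $k_0=\lceil y(\F)\rceil$ and $Z=\Psi+\sum_j(1-s_j)b_j$. We add at most $k_0+1$ centers to $G$.
If $|\F|\le k_0+1$, we open everything, so assume otherwise. We use the algorithm of Jain and
Vazirani~\cite{JV01}. The continuity of its duals was studied in~\cite{ARS03}, and the walk
between independent sets below resembles one in~\cite{ANSW20}.

\paragraph{Dual ascent.}
Fix $\ld\ge0$, and raise variables $\al_j$ uniformly from $0$. Client $j$ {\em pays}
$(\al_j-f_{ij})^+$ to facility $i$, and $i$ is {\em tight} once it receives $\ld$ in total. Freeze
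$\al_j$ as soon as $\al_j=b_j$, or $\al_j\ge f_{ij}$ for some tight $i$. At the end, no facility
receives more than $\ld$. Moreover, each $j$ with $\al_j<b_j$ has a {\em witness}: a tight facility
$i$ with $f_{ij}\le\al_j$, such that $\al_l\le\al_j$ for every client $l$ that pays a positive
amount to $i$. We also have
\begin{equation}\label{weak}
\sum_j\al_j\le\sum_{i,j}x_{ij}\bigl(f_{ij}+(\al_j-f_{ij})^+\bigr)+\sum_j(1-s_j)b_j\le Z+\ld k_0 .
\end{equation}

Call two tight facilities {\em adjacent} if some client pays a positive amount to both, and take a
maximal independent set. This set is $\F$ for $\ld=0$, and is empty for $\ld>\sum_jb_j$. Let
$\nu=\zeta/(k_0+n2^n)$. By bisection, we find $\ld_1<\ld_2\le\ld_1+\nu$ with duals $\al^1,\al^2$,
sets of tight facilities $V_1,V_2$, and maximal independent sets $I_1,I_2$ such that
$|I_1|>k_0\ge|I_2|$.

\begin{claim}\label{lip}
For every $j$, we have $\delta_j:=|\al^1_j-\al^2_j|\le2^n\nu$.
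\end{claim}

\begin{proof}
Let $m_j=\min\{\al^1_j,\al^2_j\}$, and suppose that $\delta_j>0$. Write $\al$ for the run in which
$j$ has the smaller value and $\al'$ for the other run. Then $j$ has a witness $i$ in run $\al$. The
total payment to $i$ under $\al'$ exceeds that under $\al$ by at most $\nu$. Client $j$ pays
$\delta_j$ more. A client $l$ that pays less does so by at most $\delta_l$, and satisfies
$\al'_l<\al_l\le\al_j$, so $m_l<m_j$. Hence $\delta_j\le\nu+\sum_{l:m_l<m_j}\delta_l$. The claim
follows by induction in the order of $m_j$.
\end{proof}

\paragraph{Walking from $I_1$ to $I_2$.}
Form a graph on the disjoint union of $V_1$ and $V_2$. Payments to a vertex are taken from its own
run, and two vertices are adjacent if some client pays a positive amount to both. Call a pair
$(I,J)$ {\em good} if $I$ is independent, $|J|\le1$, and every vertex of $V_2$ is in or adjacent to
$I\cup J$. To {\em complete} a pair, keep adding to $I$ a vertex of $V_2$ that is neither in nor
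adjacent to $I\cup J$, as long as there is one.

Start by completing $(I_1,\emptyset)$. While there is some $v\in I_2\setminus I$, set $J=\{v\}$,
delete the neighbors of $v$ from $I$ one at a time, completing the pair after each deletion, and
then move $v$ from $J$ to $I$. Completion never adds a neighbor of $v$, and no vertex of $I_2$ is
ever deleted. So we reach $I\supseteq I_2$ in polynomial time. Finally, delete the vertices of
$I\setminus I_2$ one at a time. Along this sequence of good pairs, $|I|$ starts above $k_0$, ends at
most $k_0$, and drops by at most one per step. Hence some good pair has $|I|=k_0$. We return
$S=G\cup I\cup J$ for this pair, so $|S|\le\size+2$.

\medskip\noindent{\it Analysis.}
Each client $j$ pays a positive amount to at most one vertex of $I$. Let $\pi_j$ be this amount,
or $0$ if there is none. We claim that
$$
h(c(j,S))+\pi_j\le\al^2_j+2^n\nu .
$$
If $j$ pays $u\in I$, this follows from $h_{uj}\le f_{uj}$ and Claim~\ref{lip}. So let $\pi_j=0$.
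If $\al_j^2=b_j$, the set $G$ serves $j$ at this cost. Otherwise $j$ has a witness $i\in V_2$. If
$i\in I\cup J$, then $h_{ij}\le f_{ij}\le\al_j^2$. If not, some client $l$ pays both $i$ and a
vertex $u\in I\cup J$. Then $c_{uj}\le3\max\{c_{ij},c_{il},c_{ul}\}$, so
$h_{uj}\le\max\{f_{ij},f_{il},f_{ul}\}$. Here $f_{il}<\al^2_l\le\al^2_j$ and
$f_{ul}<\al^2_l+2^n\nu$, which proves the claim.

Every vertex of $I$ receives at least $\ld_1$. Summing over $j$ and applying \eqref{weak} to the
second run gives
$$
\sum_jh(c(j,S))\le Z+\ld_2k_0-\ld_1k_0+n2^n\nu\le Z+\zeta. \qquad\qed
$$

\end{document}
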